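\documentclass[twoside,12pt]{article}

\usepackage{latexsym,times,amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\kk{{\bf k}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Ass}{Ass}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{{\bf Associated Graded Rings \\ One Step Beyond Sally's Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
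\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d>0$ with
infinite residue field, and let $I$ be an $\m$-primary ideal. The Hilbert
function of $I$ is that of the {\it associated graded ring}
$\gr_I(R)=\bigoplus_{k\geq 0}I^k/I^{k+1}$, and it is well understood when
this ring has depth close to $d$. Much depth can be lost in passing from $R$
to $\gr_I(R)$, however. One tries to bound the loss by means of a
{\it minimal reduction} of $I$, that is, an ideal
$J=(x_1,\ldots,x_d)\subseteq I$ with $I^{r+1}=JI^r$ for some $r$. The natural
measures are the lengths $\lambda(I^{k+1}/JI^k)$. For the maximal ideal one has
\[
\lambda(\m^2/J\m)=e-h-1,
\]
where $e$ is the multiplicity of $R$ and $h=\mu(\m)-d$ is its embedding
codimension.

J. Sally showed that $\gr_\m(R)$ is Cohen--Macaulay if $e=h+1$ (see
\cite{S1}). Her conjecture that the depth is at least $d-1$ if $e=h+2$ (see
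\cite{S3}) was proved by M.E. Rossi and G. Valla \cite{RV1} and by H.-J. Wang
\cite{W}. After work of S. Huckaba \cite{Huc}, it was extended by A. Corso,
C. Polini, and M. Vaz Pinto \cite[Theorem 3.10]{CPV} as follows: if
\begin{equation}\label{vv}
J\cap I^k=JI^{k-1}\qquad\mbox{for } k=1,\ldots,n
\end{equation}
and $\lambda(I^{n+1}/JI^n)\leq 1$, then $\depth(\gr_I(R))\geq d-1$. This was
found independently by J. Elias \cite{E} and by Rossi \cite{R}. It has since
been carried over to filtered modules \cite{RV3} and to ideals that are not
$\m$-primary \cite{PX,MX}, with a length at most one remaining the key
hypothesis.

For length two the expected bound has been $d-2$, a value attained by an
example of Wang (see \cite[Example 3.2]{RV3}). When $e=h+3$, Sally proved that
$\gr_\m(R)$ is Cohen--Macaulay if $R$ is Gorenstein \cite{S2}, and Rossi and
Valla proved that its depth is at least $d-1$ if $\type(R)<h$ \cite{RV2}.
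K. Ozeki and Rossi \cite[Section 4]{OR} record as an open problem whether
$\lambda(I^2/JI)=2$ implies $\depth(\gr_I(R))\geq d-2$. They confirm the bound
for integrally closed ideals whose Hilbert coefficients satisfy
$e_1=e_0-\lambda(R/I)+3$. Recently S. Kumashiro \cite[Theorem 4.1]{K} realized
a wide class of modules as summands of Sally modules. His construction yields
ideals with $\lambda(I^2/JI)=3$ and depth $d-4$, but for length two it only
produces depth at least $d-2$.

In this paper we extend the theorem of \cite{CPV} to length two under a
condition on the multiplication, and we show that the condition cannot be
omitted. Having fixed $n\geq 1$, we define the {\it rank} of an element
$z\in I$ to be
\[
\lambda\big((zI^n+JI^n)/JI^n\big).
\]

\medskip

\noindent{\bf Theorem~\ref{main}}
{\it Suppose that the following hold
\begin{itemize}
\item[$(a)$] $J\cap I^k=JI^{k-1}$ for $k=1,\ldots,n$;
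\item[$(b)$] $I^{n+1}=JI^n+(z_1,\ldots,z_c)I^n$, where $c\leq 2$ and each
$z_i\in I$ has rank at most one.
\end{itemize}
Then $\depth(\gr_I(R))\geq d-c$.}

\medskip

For $c=1$, condition $(b)$ says exactly that $\lambda(I^{n+1}/JI^n)\leq 1$, so
this case is the theorem of \cite{CPV}. For $c=2$ the bound is attained. For
$c=3$ the depth can be zero in every dimension $d\geq 3$
(Example~\ref{three}).

Our second theorem shows that length two alone gives no positive lower bound
on the depth, however large $d$ is. With $n=1$ it answers the problem in
\cite{OR} in the negative for every $d\geq 3$, already for the maximal ideal of
a domain.

\medskip

\noindent{\bf Theorem~\ref{counter}}
{\it Let $\kk$ be a field, $n\geq 1$, and $0\leq\delta\leq d-2$. There is a
complete Cohen--Macaulay local domain $(R,\m)$ of dimension $d$, with
coefficient field $\kk$, and a minimal reduction $J$ of $\m$ such that
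\begin{itemize}
\item[$(a)$] $J\cap \m^k=J\m^{k-1}$ for $k=1,\ldots,n+1$;
\item[$(b)$] $\lambda(\m^{n+1}/J\m^n)=2$;
\item[$(c)$] $\depth(\gr_\m(R))=\delta$.
\end{itemize}}

Together, the two theorems give the best lower bound for the depth in each of
the cases with $e=h+3$ left open by \cite{RV2}. Over an algebraically closed
residue field, $R/J$ then has one of three shapes. For one of them the bound is
$d-2$, and for the other two it is zero (Corollary~\ref{hplus3}).

The proof of Theorem~\ref{main} uses neither a reduction to dimension two nor
the Ratliff--Rush filtration. In Section 2 we study a module in Vaz Pinto's
filtration \cite{Vaz} of the Sally module of W.V. Vasconcelos \cite{Vas}. Its
relations turn out to form a reflexive module of rank $c$ over a polynomial
ring in $d+1$ variables. When $c=2$ this module is also a module over a quadric
hypersurface, which determines its structure. Two ingredients have precedents:
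factoriality is used to control Sally modules by Polini \cite{P}, and the
Cayley--Hamilton theorem is applied to multiplication by an element of $I$ in
\cite{RV1} and \cite{K}. Section 3 contains the bounds on the depth, and
Section 4 contains the examples. For standard facts we refer to \cite{BH}.

\section{On the filtration of the Sally module and its relations}

Let $R$, $I$, $J$, and $n\geq1$ be as above, and let $\kk=R/\m$. We set
\[
\cA=R[Jt,t^{-1}]\subseteq \cR=R[It,t^{-1}],\qquad \p=(\m,t^{-1})\cA,\qquad
P=\cA/\p=\kk[X_1,\ldots,X_d].
\]
Let $\cF=\bigoplus F_kt^k$ be the $\cA$-submodule of $\cR$ generated by the
elements of degree at most $n$. Thus $F_k=I^k$ for $k\leq n$ and
$F_k=J^{k-n}I^n$ for $k\geq n$. Up to a shift,
\[
C=\cR/\cF=\bigoplus_{k>n}I^k/J^{k-n}I^n
\]
is the $n$th module of the filtration in \cite{Vaz}. For $n=1$ it is the Sally
module. Depths are taken at the homogeneous maximal ideal, and the zero module
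has infinite depth. For $n\leq 2$ the next lemma is essentially in
\cite{Vas,OR}.

\begin{Lemma}\label{basic}
If $(\ref{vv})$ holds, then $\Ass_\cA(C)\subseteq\{\p\}$ and
\[
\depth(\gr_I(R))\geq\min\{d,\ \depth(C)-1\}.
\]
\end{Lemma}
\demo
One has $J\cap F_k=JF_{k-1}$ for all $k\geq 1$. By the Valabrega--Valla
criterion for filtrations (see \cite{VV} and \cite[Chapter 1]{RV3}), this means
that $x_1t,\ldots,x_dt$ is a regular sequence on $\cF/t^{-1}\cF$. Hence
$\cF/t^{-1}\cF$ is a maximal Cohen--Macaulay module over
$\gr_J(R)=(R/J)[X_1,\ldots,X_d]$. Its only associated prime is therefore $\p$,
and $\depth(\cF)=d+1$.

The module $C$ lies in the union of the modules $t^j\cF/\cF$, each of which is
filtered by shifts of $\cF/t^{-1}\cF$. This gives the first assertion. The
second follows from the sequence $0\to\cF\to\cR\to C\to 0$ and the equality
$\gr_I(R)=\cR/t^{-1}\cR$. \QED

\medskip

For $z\in I$ of rank one, we put $Z=zt$ and $\cN(z)=\sum_{j\geq0}Z^j\cF$, and
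we choose $\xi\in zI^nt^{n+1}\setminus\cF$. The definition of rank gives
\begin{equation}\label{xi}
\xi\in Z\cF\subseteq\cF+\cA\xi,\qquad \p\xi\subseteq\cF .
\end{equation}
In particular $\cN(z)=\cF+\sum_{j\geq 0}\cA Z^j\xi$.

\begin{Lemma}\label{killed}
If $(\ref{vv})$ holds and $z$ has rank one, then $\p\,\cN(z)\subseteq\cF$.
\end{Lemma}
\demo
Write $\cN=\cN(z)$ and $\cN_j=\cF+\sum_{i<j}\cA Z^i\xi$. By (\ref{xi}) we have
$Z\cN_j\subseteq\cN_{j+1}$, and $\cN_{j+1}/\cN_j$ is cyclic and killed by $\p$.
By Lemma~\ref{basic} it suffices to prove the assertion after localizing at
$\p$, which we do without changing notation.

Let $s$ be the least index with $\cN_s+\p\cN=\cN_{s+1}+\p\cN$. This module
contains $\cF$ and is stable under $Z$, so it equals $\cN$. By Nakayama's lemma
$\cN=\cN_s$. Using the minimality of $s$ for the second inequality, we get
\[
\lambda(\cN/\cF)\leq s\leq\lambda\big(\cN/(\cF+\p\cN)\big).
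\]
Hence $\p\cN\subseteq\cF$. \QED

\medskip

The remaining two results of this section concern modules over $P$ only.

\begin{Lemma}\label{quadric}
Let $Q\in P$ be a quadratic form, possibly zero. Let $\cO=P[Z,W]/(ZW-Q)$ and
$T=Z+W$. Let $K$ be a finitely generated $\cO$-module that is reflexive of rank
two over $P[T]$, and suppose that $ZK\neq0$ and $WK\neq0$. Then $K$ is a free
$P$-module.
\end{Lemma}
\demo
The ring $\cO$ is free of rank two over the polynomial ring $P[T]$.

Suppose first that $Q\neq0$. Then $\cO$ is a hypersurface domain. It is regular
outside $V(Z,W)$, which has codimension two, so it is normal. As an
$\cO$-module, $K$ is torsionfree of rank one and satisfies Serre's condition
$(S_2)$. Hence it is isomorphic to a divisorial ideal.

The ring $\cO[Z^{-1}]=P[Z,Z^{-1}]$ is factorial. By Nagata's theorem
\cite[\S 7]{F}, the class group of $\cO$ is therefore generated by the minimal
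primes of $Z$. These are the ideals $(Z,\pi)$ with $\pi$ a prime factor of $Q$.
After multiplying by a power of $Z$, we obtain
\[
K\cong{\mathfrak d}=\bigcap_{\pi\mid Q}(Z,\pi)^{(m_\pi)},\qquad m_\pi\geq0 .
\]
Grade $\cO$ by $\deg Z=1$, $\deg W=-1$, and $\deg P=0$. Then ${\mathfrak d}$ is
homogeneous and each component $\cO_j$ is isomorphic to $P$. The associated
primes of the $P$-module $\cO_j/{\mathfrak d}_j\subseteq\cO/{\mathfrak d}$ are
among the ideals $\pi P$. So each ${\mathfrak d}_j$ corresponds to a principal
ideal of $P$, and ${\mathfrak d}=\bigoplus{\mathfrak d}_j$ is free.

Suppose now that $Q=0$. The $P[T]$-modules $H_1=0:_KW$ and $H_2=0:_KZ$ are
reflexive. They are nonzero, since they contain $ZK$ and $WK$ respectively.
Their intersection is killed by $T$, so it is zero. Thus both have rank one and
are free over the factorial ring $P[T]$. With $H=H_1\oplus H_2$ we have
$TH\subseteq TK\subseteq H\subseteq K$, and hence an exact sequence
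\[
0\to TK/TH\longrightarrow H/TH\cong P^2\longrightarrow K/TK .
\]
Since $K$ is reflexive, $K/TK$ is torsionfree over $P$. So $TK/TH$ is either
all of $P^2$ or a reflexive module of rank at most one. In both cases it is
free. As $TH\cong H$ is free over $P$ as well, so is $TK\cong K$. \QED

\begin{Proposition}\label{relations}
Let $c\in\{1,2\}$. Let $L$ be a finitely generated graded $P$-module with
commuting endomorphisms $Z_1,\ldots,Z_c$ of degree one. Let $U\subseteq L$ be a
graded submodule and let $\xi_1,\ldots,\xi_c\in L$ be homogeneous. Suppose that
\begin{itemize}
\item[$(a)$] $L/U$ is torsionfree, and the images of the $\xi_i$ in it are
linearly independent over $P$;
\item[$(b)$] $Z_iU\subseteq U+P\xi_i$ for each $i$, and
$Z_i\xi_l\in U+P\xi_i+P\xi_l$ for $i\neq l$;
\item[$(c)$] $L=U+\sum_i\sum_{j\geq0}PZ_i^j\xi_i$.
\end{itemize}
Then $L/U$ has projective dimension at most $c-1$. If $c=1$, it has a basis of
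the form $\xi_1,Z_1\xi_1,\ldots,Z_1^{s-1}\xi_1$.
\end{Proposition}
\demo
Write $Z,W,\xi,\zeta$ for $Z_1,Z_2,\xi_1,\xi_2$. If $c=1$, put $W=0$ and omit
$\zeta$ and the elements $b_j$ below.

\smallskip

{\it Step 1: lifting the operators.} Let
\[
M=U\oplus\bigoplus_{j\geq0}(Pa_j\oplus Pb_j),\qquad
M^{(j)}=U\oplus\bigoplus_{0\leq i\leq j}(Pa_i\oplus Pb_i),
\]
so that $M^{(-1)}=U$. Let $\varphi\colon M\to L$ be the surjection that is the
identity on $U$ and sends $a_j$ to $Z^j\xi$ and $b_j$ to $W^j\zeta$. We grade
$M$ so that $\varphi$ preserves degrees. By $(a)$ we may identify $M^{(0)}$
with $U+P\xi+P\zeta\subseteq L$.

By $(b)$, the operator $Z$ maps $U\oplus Pb_0$ into $M^{(0)}$. Setting
$Za_j=a_{j+1}$ extends it to an endomorphism of $M^{(0)}+\sum Pa_j$. In the
same way, $Wb_j=b_{j+1}$ makes $W$ an endomorphism of $M^{(0)}+\sum Pb_j$. We
complete the definitions by
\[
Zb_j=W^j(Zb_0),\qquad Wa_j=Z^j(Wa_0).
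\]
Then $\varphi$ commutes with $Z$ and $W$. The two operators commute with each
other on $U$, since by $(b)$ both composites are computed inside
$M^{(0)}\subseteq L$. They commute on $a_j$, since
$ZWa_j=Z^{j+1}(Wa_0)=Wa_{j+1}=WZa_j$, and likewise on $b_j$.

Thus $K=\ker\varphi$ is a graded $P[Z,W]$-module. As $K\cap U=0$, there is an
exact sequence of $P$-modules
\begin{equation}\label{res}
0\to K\longrightarrow M/U\longrightarrow L/U\to0,
\end{equation}
in which $M/U$ is free.

\smallskip

{\it Step 2: $K$ is reflexive of rank $c$ over $P[T]$, where $T=Z+W$.}
Both operators map $M^{(j)}$ into $M^{(j+1)}$ for $j\geq-1$, and both $Zb_j$
and $Wa_j$ lie in $M^{(j)}$. For $j\geq0$ and $u\in M^{(j)}$, let
$\sigma_j(u)\in P^c$ be the vector of the coefficients of $a_j,b_j$ in $u$. If
$g\in P[T]$ has degree $i$ and leading coefficient $\gamma$, then
\begin{equation}\label{lead}
\sigma_{i+j}(gu)=\gamma\,\sigma_j(u).
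\end{equation}
It follows that $a_0,b_0$ are independent over $P[T]$ and that
$M=U+P[T]a_0+P[T]b_0$. A $P[T]$-module that is finite over $P$ is torsion.
Hence $M$ and $K$ are finitely generated of rank $c$ over $P[T]$.

Let $\pi\in P$ be zero or a prime element. Since $L/U$ is torsionfree,
(\ref{res}) shows that $K\cap(U+\pi M)=\pi K$. So an element of
$K\setminus\pi K$ has a nonzero leading vector modulo $\pi$. Formula
(\ref{lead}), applied in $M/\pi M$, now shows that $K/\pi K$ is torsionfree
over $(P/\pi P)[T]$. In particular $K$ is torsionfree. A prime ideal of $P[T]$
of height at least two contains a prime element $\pi\in P$ and an element
$g\notin\pi P[T]$, and we have just seen that $\pi,g$ is regular on $K$. Hence
$K$ is reflexive \cite[Proposition 1.4.1]{BH}.

We also note that $\varphi(M^{(j-1)})=L$ for $j\gg0$. For such $j$,
\begin{equation}\label{monic}
K\mbox{ meets both } a_j+M^{(j-1)}\mbox{ and } b_j+M^{(j-1)}.
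\end{equation}

{\it Step 3: the case $c=1$.} Since $P[T]$ is factorial, $K$ has a single
generator, say in $M^{(s)}\setminus M^{(s-1)}$. By (\ref{lead}) and
(\ref{monic}), its coefficient of $a_s$ is a unit. Thus
$M=M^{(s-1)}\oplus K$, and $L/U\cong M^{(s-1)}/U$ has the asserted basis.

\smallskip

{\it Step 4: the case $c=2$.} Consider the characteristic polynomial of $Z$ on
the rank two $P[T]$-module $K$. Its coefficients are integral over $P[T]$, so
they lie in $P[T]$. They are homogeneous of degrees one and two. Hence on $K$
we have
\[
Z^2-(\alpha T+\ell)Z+(\beta T^2+\ell'T+q)=0,
\]
with $\alpha,\beta\in\kk$, linear forms $\ell,\ell'\in P$, and a quadratic form
$q\in P$.

Apply this identity to the two elements given by (\ref{monic}) and take
$\sigma_{j+2}$. The second element gives $\beta=0$, and the first then gives
$\alpha=1$. The identity becomes
\[
(Z-\ell')(W+\ell-\ell')=q+\ell'(\ell'-\ell).
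\]
The two factors on the left are nonzero on $K$, again by (\ref{monic}), and
their sum generates $P[T]$ as a $P$-algebra. By Lemma~\ref{quadric}, $K$ is
free over $P$. Hence (\ref{res}) is a free resolution of $L/U$. \QED

\section{On the depth of the associated graded ring in the presence of
elements of rank one}

We keep the notation of Section 2. We first determine the contribution of a
single element of rank one. This needs no assumption on the length of
$I^{n+1}/JI^n$.

\begin{Proposition}\label{chain}
Suppose that $(\ref{vv})$ holds and that $z\in I$ has rank one. Then
$\cN(z)/\cF$ is a free $P$-module with basis $\xi,Z\xi,\ldots,Z^{s-1}\xi$ for
some $s\geq1$.
\end{Proposition}
\demo
By Lemma~\ref{killed} we may set $L=\cN(z)/\p\cN(z)$ and $U=\cF/\p\cN(z)$. The
module $L/U\subseteq C$ is torsionfree over $P$ by Lemma~\ref{basic}, and $\xi$
is nonzero in it. In view of (\ref{xi}), Proposition~\ref{relations} applies
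with $c=1$. \QED

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d>0$ with infinite
residue field. Let $I$ be an $\m$-primary ideal with minimal reduction $J$, and
let $n\geq1$. Suppose that the following hold
\begin{itemize}
\item[$(a)$] $J\cap I^k=JI^{k-1}$ for $k=1,\ldots,n$;
\item[$(b)$] $I^{n+1}=JI^n+(z_1,\ldots,z_c)I^n$, where $c\leq 2$ and each
$z_i\in I$ has rank at most one.
\end{itemize}
Then $\depth(\gr_I(R))\geq d-c$.
\end{Theorem}
\demo
We may assume that no $z_i$ is redundant in $(b)$. If $c=0$ then $C=0$. If
$c=1$ then $\cR=\cN(z_1)$, so $C$ is free over $P$ by
Proposition~\ref{chain}. In both cases Lemma~\ref{basic} gives the assertion.

Let $c=2$. Write $z,w$ for $z_1,z_2$, put $W=wt$, and choose $\zeta$ for $w$ as
$\xi$ was chosen for $z$. The images of $zI^n$ and $wI^n$ in $I^{n+1}/JI^n$ are
distinct simple submodules, so they meet in zero. Hence
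\begin{equation}\label{zw}
zwI^{n-1}\subseteq JI^n .
\end{equation}
From $(b)$ and (\ref{zw}), induction on $j\geq1$ gives
$I^{n+j}=JI^{n+j-1}+z^jI^n+w^jI^n$. Thus $\cR=\cN(z)+\cN(w)$, and
Lemma~\ref{killed} yields $\p\cR\subseteq\cF$.

Set $L=\cR/\p\cR$ and $U=\cF/\p\cR$. Then $L/U=C$ is a torsionfree $P$-module.
By (\ref{zw}), the elements $Z\zeta$ and $W\xi$ of $\cR$ lie in
$JI^{n+1}t^{n+2}$. Therefore, in $L$,
\begin{equation}\label{cross}
Z\zeta,\ W\xi\in U+P\xi+P\zeta .
\end{equation}
If $\xi$ and $\zeta$ are linearly independent in $C$, then
Proposition~\ref{relations} shows that $C$ has projective dimension at most
one over $P$.

Otherwise $f\xi+f'\zeta\in U$ for some $f,f'\in P$, both nonzero because $C$ is
torsionfree. Applying $Z$ and using (\ref{xi}) and (\ref{cross}), we get
$fZ\xi\in U+P\xi+P\zeta$. Hence $\xi$ and $Z\xi$ are linearly dependent in $C$,
and $\cN(z)/\cF=P\xi$ by Proposition~\ref{chain}. In the same way
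$\cN(w)/\cF=P\zeta$. So there is a surjection $P^2\to C$. Its kernel is
reflexive of rank one, hence free, and again $C$ has projective dimension at
most one.

In either case $\depth(C)\geq d-1$, and Lemma~\ref{basic} completes the
proof. \QED

\medskip

For $n=1$, condition $(a)$ always holds, and $(b)$ can be detected by looking
at squares.

\begin{Corollary}\label{squares}
Let $R$, $I$, $J$ be as in Theorem~\ref{main}, with $\kk$ algebraically closed
and $\lambda(I^2/JI)=2$. Suppose that every $w\in I$ with $w^2\in JI$ satisfies
$wI\subseteq JI$. Then $\depth(\gr_I(R))\geq d-2$.
\end{Corollary}
\demo
We have $\m^2I^2\subseteq JI$. For $u\in\m$ and $z\in I$ it follows that
$(uz)^2\in JI$, so $uzI\subseteq JI$. Thus $I^2/JI$ and $V=I/(I\cap(JI:I))$ are
$\kk$-vector spaces, and multiplication gives a surjection
$S_2(V)\to I^2/JI\cong\kk^2$.

Two quadratic forms in at least three variables have a common nontrivial zero,
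so the hypothesis forces $\dim V=2$. The kernel of the surjection is spanned by
a binary quadratic form. This form factors as $zw$, and by hypothesis $z$ and
$w$ are independent in $V$. Hence $z$ and $w$ have rank one and
$I^2=JI+(z,w)I$. Now Theorem~\ref{main} applies. \QED

\medskip

We now turn to rings with $e=h+3$. The sharpness assertions below rest on the
examples of Section 4.

\begin{Corollary}\label{hplus3}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d\geq2$ with
algebraically closed residue field and $e=h+3$. Let $J$ be a minimal reduction
of $\m$. Exactly one of the following holds
\begin{itemize}
\item[$(a)$] $\type(R)<h$;
\item[$(b)$] $\type(R)=h$, $\m^3\subseteq J$, and $\m=(z,w)+(J:\m)$ with
$zw\in J$;
\item[$(c)$] $\type(R)=h$, $\m^3\subseteq J$, and $\m=(z,w)+(J:\m)$ with
$w^2\in J$;
\item[$(d)$] $\type(R)=h$ and $\m^3\not\subseteq J$.
\end{itemize}
In case $(a)$ the depth of $\gr_\m(R)$ is at least $d-1$ {\rm (Rossi--Valla,
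\cite{RV2})}. In case $(b)$ it is at least $d-2$, and this value occurs. In
each of the cases $(c)$ and $(d)$, all the values $0,1,\ldots,d-2$ occur.
\end{Corollary}
\demo
Recall that $J\cap\m^2=J\m$, so $(\m^2+J)/J$ has length two. The module
$V=\m/(J:\m)$ has length $h+2-\type(R)$. Suppose that $\type(R)\geq h$, so that
$\lambda(V)\leq2$.

If $\m^3\not\subseteq J$ then $\m V\neq0$. So $\lambda(V)=2$ and $(d)$ holds.
If $\m^3\subseteq J$, then $V$ is a vector space and $S_2(V)$ maps onto
$(\m^2+J)/J$. So $\dim V=2$, and the kernel is spanned by a binary quadratic
form. Case $(b)$ holds if this form has distinct roots, and case $(c)$ holds if
it is a square.

In case $(b)$ we have $z\m\subseteq(z^2)+J\m$, $w\m\subseteq(w^2)+J\m$, and
$\m^2=J\m+(z^2,w^2)$. As $\m^3\subseteq J\m$, Theorem~\ref{main} applies with
$n=1$ and $c=2$. The value $d-2$ occurs by Example~\ref{wang}. The last
assertion is part of Theorem~\ref{counter}. \QED

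\section{Classes of Examples}

We show that neither restriction in condition $(b)$ of Theorem~\ref{main} can
be dropped. Two simple observations are used throughout.

First, let $J$ be a reduction of $\m$. If some $a\in\m^{i}\setminus\m^{i+1}$
satisfies $Ja\subseteq\m^{i+2}$, then $\depth(\gr_\m(R))=0$. Indeed, the
initial form of $a$ is killed by an ideal primary to the homogeneous maximal
ideal.

Second, adjoining a power series variable to $R$, and including it in $J$,
raises the dimension and the depth of $\gr_\m(R)$ by one. It preserves $R/J$,
the modules $\m^{k+1}/J\m^k$, and the equalities $J\cap\m^k=J\m^{k-1}$.

\subsection{Domains with length two and arbitrary depth}

The element $\tau$ in the next proof is modelled on the three-generated ideals
of large projective dimension in \cite{McC}. Multiplication by $z$ spreads it
over many degrees, so that only two new generators are needed in degree $n+1$.

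\begin{Theorem}\label{counter}
Let $\kk$ be a field, $n\geq 1$, and $0\leq\delta\leq d-2$. There is a
complete Cohen--Macaulay local domain $(R,\m)$ of dimension $d$, with
coefficient field $\kk$, and a minimal reduction $J$ of $\m$ such that
\begin{itemize}
\item[$(a)$] $J\cap \m^k=J\m^{k-1}$ for $k=1,\ldots,n+1$;
\item[$(b)$] $\lambda(\m^{n+1}/J\m^n)=2$;
\item[$(c)$] $\depth(\gr_\m(R))=\delta$.
\end{itemize}
For $n=1$ one has $e=h+3$, and $R$ can be chosen in either of the cases $(c)$
and $(d)$ of Corollary~\ref{hplus3}.
\end{Theorem}
\demo
By adjoining variables we reduce to $\delta=0$ and $d\geq2$. We first construct
rings with nilpotents, and then deform them to domains.

\smallskip

{\it Step 1: the rings.} Put $\ell=d-1$ and $D=2\ell+n$. Let
$A=\kk[\![x,y_1,\ldots,y_\ell]\!]$, with maximal ideal $\n$. We treat two
constructions in parallel:
\[
\begin{array}{lll}
\mbox{(I)} & p=n+3, & \Lambda=\kk[v]/(v^{p+D});\\[2pt]
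\mbox{(II)} & p=n+2, &
\Lambda=\kk[v,\varepsilon]/(v^{p+D},\ \varepsilon v^{p-1},\ \varepsilon^2).
\end{array}
\]
In $B=A\otimes_\kk\Lambda$ put $z=xv$ and $\tau=\sum_{i=1}^{\ell}y_iv^{D-i}$,
and set
\[
\mbox{(I)}\quad w=0,\ \ g=(x^2-\tau)v^p;\qquad\qquad
\mbox{(II)}\quad w=v\tau+\varepsilon,\ \ g=x^2v^p .
\]
Since $\tau$ is a multiple of $v^{\ell+n}$, we have $\tau^2v^p=0$ and $w^2=0$.
Moreover,
\begin{equation}\label{rels}
\mbox{(I)}\quad z^p=x^{n-1}(x^2+\tau)g;\qquad
\mbox{(II)}\quad z^p=x^ng,\quad z^{p-1}w=x^{n-1}\tau g .
\end{equation}
Let $g_j=v^jg$. The ideal $E=gB$ is spanned over $A$ by $g_0,\ldots,g_{D-1}$,
and $zE+wE+E^2\subseteq\n E$. We define
\[
R=A[z,w]+E\subseteq B .
\]
Let $\Omega$ consist of the monomials $z^i$ with $i<p$ and, in case (II), also
the monomials $z^iw$ with $i<p-1$. By (\ref{rels}), every other monomial in $z$
and $w$ lies in $\n^nE$. So $R$ is spanned over $A$ by $\Omega$ and
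$g_0,\ldots,g_{D-1}$. There are $\dim_\kk\Lambda$ of these elements, and
$R[x^{-1}]=B[x^{-1}]$. Hence they form a basis of $R$ over $A$.

Thus $R$ is a complete Cohen--Macaulay local ring of dimension $d$. Its maximal
ideal is $\m=J+(z,w)R+E$, where $J=\n R$. The ideal $(z,w)R+E$ is nilpotent, so
$J$ is a minimal reduction of $\m$.

\smallskip

{\it Step 2: conditions $(a)$ and $(b)$.} Let $2\leq k\leq n+1$. Both
$\m^{k-1}E=\n^{k-1}E$ and $\n^nE$ lie in $J\m^{k-1}$. Therefore
\[
\m^k=J\m^{k-1}+\sum_{\omega\in\Omega,\ \deg\omega\geq k}A\omega .
\]
The elements of $\Omega$ are linearly independent over $\kk$ modulo $J$. This
gives $(a)$. It also gives $(b)$, because $\Omega$ has exactly two elements of
degree at least $n+1$. They are $z^{n+1},z^{n+2}$ in case (I) and
$z^{n+1},z^nw$ in case (II).

For $n=1$, the basis of $R/J$ shows that $\type(R)=h$. In case (I) we have
$z^3\notin J$, which is case $(d)$ of Corollary~\ref{hplus3}. In case (II) we
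have $\m^3\subseteq J$, $E\subseteq J:\m$, and $w^2=0$, which is case $(c)$.

\smallskip

{\it Step 3: the depth is zero.} Let $N=D+p-4$ and
$a=x^Ng_{D-1}\in\m^{N+1}$. We show that $Ja\subseteq\m^{N+3}$ and
$a\notin\m^{N+2}$.

For $j\geq\ell$ we have $\tau g_j=0$, so (\ref{rels}) gives
$z^{p+j}=x^{p+j-2}g_j$ in both cases. Hence $xa=z^{p+D-1}\in\m^{N+3}$, and
\begin{equation}\label{high}
x^Ng_j=x^{D-2-j}z^{p+j}\in\m^{N+2}\qquad\mbox{for }\ell\leq j\leq D-2 .
\end{equation}
For $0\leq j<\ell$, the element $x^{n-1+j}\tau g_j$ equals
$z^{p+j}-x^{n+1+j}g_j$ in case (I) and $z^{p-1+j}w$ in case (II). In both cases
it lies in $\m^{n+2+j}$. Since $N\geq n-1+j$, we obtain
$x^N\tau g_j\in\m^{N+3}$. Taking $j=i-1$ with $1\leq i\leq\ell$, this reads
\[
y_ia+\sum_{l=i+1}^{\ell}y_l\,x^Ng_{D-1-(l-i)}\in\m^{N+3}.
\]
The indices $D-1-(l-i)$ lie between $\ell$ and $D-2$. So (\ref{high}) yields
$y_ia\in\m^{N+3}$, and therefore $Ja\subseteq\m^{N+3}$.

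Next, map $B$ onto $\kk[\![x]\!][v]/(v^{p+D})$ by sending $\varepsilon$ and all
the $y_i$ to zero. The generators of $\m$ go to zero or to the monomials $x$,
$xv$, and $x^2v^{p+j}$. Consider a product of at least $N+2$ of these monomials
that has degree $N+2$ in $x$. It has exactly $N+2$ factors, each equal to $x$
or $xv$. So its degree in $v$ is at most $N+2=p+D-2$. But $a$ maps to the
nonzero monomial $x^{N+2}v^{p+D-1}$. Hence $a\notin\m^{N+2}$, and $(c)$
follows.

\smallskip

{\it Step 4: deformation to a domain.} Let $q=p+D$ and $\nu=\dim_\kk\Lambda$.
Thus $\nu=q$ in case (I) and $\nu=q+p-1$ in case (II). Fix a large integer
$\gamma$ and an integer $\alpha\geq3\gamma$ prime to $\nu$. Embed $A$ in
$\kk[\![s,y_1,\ldots,y_\ell]\!]$ by $x=s^\nu$. Put $v'=s^\alpha$ and, in case
(II), $\varepsilon'=s^{q\alpha-\nu\gamma}$. Then
\[
\mbox{(I)}\ \ v'^{\,q}=x^\alpha;\qquad
\mbox{(II)}\ \ v'^{\,q}=x^\gamma\varepsilon',\quad
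\varepsilon'v'^{\,p-1}=x^{\alpha-\gamma},\quad
\varepsilon'^{\,2}=x^{\alpha-2\gamma}v'^{\,D+1}.
\]
Consider the monomials in $v',\varepsilon'$ that correspond to the monomial
basis of $\Lambda$. Their orders in $s$ are congruent to
$0,\alpha,\ldots,(\nu-1)\alpha$ modulo $\nu$, so they are independent over $A$.
By the displayed relations they span a subring, whose multiplication table
agrees with that of $B$ modulo $x^\gamma$. In other words, the $A$-module $B$
has a second $A$-algebra structure $*$, with the same unit, that makes it a
domain and satisfies $b*b'-bb'\in x^\gamma B$ for all $b,b'$.

Choose $\gamma_0$ with $x^{\gamma_0}B\subseteq R$. For $\gamma>\gamma_0$, the
$A$-module $R$ is closed under $*$. So $R'=(R,*)$ is a domain, free over $A$,
and
\[
R'/x^{\gamma-\gamma_0}R'=R/x^{\gamma-\gamma_0}R
\]
as $A$-algebras. In particular $R'$ is a complete Cohen--Macaulay local domain,
and $R'/\n R'=R/J$.

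Fix $r$ with $\m^{r+1}=J\m^r$. By Nakayama's lemma, this equality can be
checked modulo $\m^{r+2}$. Conditions $(a)$ and $(b)$, and the properties of
the element $a$ in Step 3, can also be checked modulo a fixed power of $\m$.
For $\gamma\gg0$ all of them therefore hold in $R'$, which is the required
ring. \QED

\begin{Example}\label{small}{\rm
Take $n=1$ and $d=3$ in construction (I), before the deformation. Then $R$ is
the subalgebra of $\kk[\![x,y_1,y_2]\!][v]/(v^9)$ generated over
$\kk[\![x,y_1,y_2]\!]$ by $z=xv$ and
\[
g_0=x^2v^4-y_2v^7-y_1v^8,\qquad g_1=x^2v^5-y_2v^8,\qquad
g_j=x^2v^{4+j}\quad(j=2,3,4).
\]
Here $e=9$ and $h=6$. The element $a=x^5g_4$ lies in $\m^6\setminus\m^7$, while
\[
xa=z^8,\qquad y_1a=x^5z^4-x^7g_0-y_2z^7,\qquad y_2a=x^4z^5-x^7g_1
\]
all lie in $\m^8$. So $\lambda(\m^2/J\m)=2$ and $\depth(\gr_\m(R))=0=d-3$. }
\end{Example}

\begin{Remark}{\rm
Example~\ref{small} conflicts with a statement in the literature, which we have
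not used. Theorem 3.3 of \cite{CE} (in the arXiv version) asserts that the
depth is at least $d-2$ if, for each $k\geq1$, the length of $I^{k+1}/JI^k$
exceeds the $d$-dimensional multiplicity of
$\bigoplus_iJ^iI^{k+1}/J^{i+1}I^k$ by at most one.

The example satisfies this hypothesis. The length is at most two for all $k$,
and at most one for $k\geq4$. For $k\leq3$ the multiplicity is positive:
comparing the $\n$-adic orders of the coordinates in the basis of $R$ shows
that $fz^{k+1}\notin J^{i+1}\m^k$ for all $f\in\n^i\setminus\n^{i+1}$. The
iteration in the proof of \cite[Theorem 3.1]{CE} appears to need depth two at
primes of height two, where only depth one is available. }
\end{Remark}

\subsection{Two and three elements of rank one}

The following rings are special cases of those in \cite[Theorem 4.1]{K}, but we
consider their maximal ideals. Let $n\geq2$, and let
$A=\kk[\![x_1,\ldots,x_d]\!]$ with maximal ideal $\n$. Let
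${\mathfrak f}=(f_1,\ldots,f_c)\subseteq A$ be generated by forms of degree
$n-1$, and put
\[
R=A[z_1,\ldots,z_c,u]\big/\big(z_iz_j\ (i\neq j),\ z_iu,\ u^2,\
z_i^{n+1}-f_iu\big),\qquad J=\n R .
\]
This ring is free over $A$, with basis $1$, $u$, and $z_i^j$ for
$1\leq j\leq n$. With the convention $\n^i=A$ for $i\leq0$, we have
\[
\m^k=\n^k\oplus\bigoplus_{i,j}\n^{k-j}z_i^j\oplus
\big(\n^{k-1}+\n^{k-n-1}{\mathfrak f}\big)u\qquad\mbox{for }k\geq1 .
\]
It follows that (\ref{vv}) holds for $I=\m$. Moreover
$\m^{n+1}=J\m^n+(z_1^{n+1},\ldots,z_c^{n+1})$, and each $z_i$ has rank at most
one.

Suppose that a form $g$ of degree $i$ satisfies $g\notin{\mathfrak f}$ and
$\n g\subseteq{\mathfrak f}$. The formula for $\m^k$ shows that
$gu\in\m^{i+1}\setminus\m^{i+2}$ and $Jgu\subseteq\m^{i+3}$. Hence
$\depth(\gr_\m(R))=0$.

\begin{Example}\label{wang}{\rm
Take $n=c=d=2$, $f_i=x_i$, and $g=1$. This is the example of Wang mentioned in
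the Introduction. It has $e=6$ and $h=3$, and it belongs to case $(b)$ of
Corollary~\ref{hplus3}. After adjoining variables, it shows that the bound
$d-2$ is attained for every $d\geq2$. }
\end{Example}

\begin{Example}\label{three}{\rm
Let $d\geq3$, $n=d-1$, and $c=3$. As in \cite{McC}, take
\[
f_1=x_1^{d-2},\qquad f_2=x_2^{d-2},\qquad
f_3=\sum_{i=3}^dx_i\,x_1^{i-3}x_2^{d-i},\qquad g=(x_1x_2)^{d-3}.
\]
Setting $x_3=\cdots=x_d=0$ shows that $g\notin{\mathfrak f}$. Clearly $x_1g$
and $x_2g$ lie in ${\mathfrak f}$. For $i\geq3$ we have
$x_ig\equiv x_1^{d-i}x_2^{i-3}f_3$ modulo $(f_1,f_2)$. So
$\depth(\gr_\m(R))=0$, and for $d\geq4$ the conclusion of Theorem~\ref{main}
fails with $c=3$. }
\end{Example}

The domains of Theorem~\ref{counter} are not normal, and for $n=1$ they are not
Gorenstein. We do not know the answer to the following.

\begin{Question}{\rm
Let $I$ be an $\m$-primary ideal with $\lambda(I^2/JI)=2$. Is the depth of
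$\gr_I(R)$ at least $d-2$ if $R$ is normal, or if $R$ is Gorenstein? }
\end{Question}

\end{document}
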